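\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\grad}{\operatorname{grad}}

\title{Exponential families, K\"ahler functions and spin:\\ an elementary proof of Molitor's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Molitor showed that exponential families have K\"ahler tangent bundles, and that this geometry produces the complex projective space, with its quantum observables, from the categorical distributions, and the spin representations from the binomial ones.

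We give a short and self-contained proof. The K\"ahler property is checked by the known coordinate argument. The simplification lies in the rest: K\"ahler functions are expectations of random variables depending holomorphically on the state, and an explicit formula turns such an expectation into a Hermitian matrix. No extension or rigidity theorem is used, nor any prior knowledge of the Killing fields of the projective space.
\end{abstract}

\section{Introduction -- summary}

Since the work of Kibble \cite{Kibble} and others (see \cite{AS,CMP}), it has been known that a quantum system with Hilbert space $\C^n$ can be described through the K\"ahler geometry of $\PP(\C^n)$. Observables become \textit{K\"ahler functions}: smooth real functions $f$ whose Hamiltonian vector field $\xi_f$, defined by $\omega(\xi_f,\cdot)=df$, is Killing. On any K\"ahler manifold $N$ they form a Lie algebra $\K(N)$, with bracket $\{f,f'\}=\omega(\xi_f,\xi_{f'})$.

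In \cite{Mol13}, Molitor derived this picture from statistics. He starts from an \textit{exponential family} $\E$, that is, a family of probability densities
\begin{equation}\label{family}
p_\theta=\exp\{C+\theta\cdot F-\psi(\theta)\},\qquad \theta\in\Theta,
\end{equation}
on a measure space $(\Omega,dx)$, where $\Theta\subseteq\R^d$ is open and $1,F_1,\dots,F_d$ are linearly independent modulo null functions. Their real span is denoted by $\mathcal{A}_\E$. A construction of Dombrowski \cite{Dom}, recalled in \S\ref{s2}, puts an almost Hermitian structure on the tangent bundle $\pi:T\E\to\E$, and this structure turns out to be K\"ahler. Let $\Gamma(\E)$ be the group of holomorphic isometries of $T\E$ which leave each K\"ahler function unchanged. When it is discrete and acts freely and properly, $\E^\C:=T\E/\Gamma(\E)$ is called the \textit{K\"ahlerification} of $\E$.

Two families are central: the family $\mathcal{P}_n^\times$ of positive probabilities on $n\geq2$ points, and the family $\mathcal{B}(n)$, $n\geq1$, of binomial laws $p(k)=\binom nk q^k(1-q)^{n-k}$, $0<q<1$. Let $\PP(\C^n)^\times$ be the set of points with no vanishing homogeneous coordinate. For a Hermitian matrix $A$, put
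\[
f_A([v]):=\langle v,Av\rangle/\langle v,v\rangle,
\]
the Hermitian product being linear in its second argument. We gather the main results of \cite{Mol13} (Corollary 4.4 and Propositions 5.6, 7.5, 9.1 and 9.7, with their complements) in one statement.

\begin{theorem}[Molitor]\label{main}
Let $\E$ be an exponential family.
\begin{description}
\item[$(i)$] $T\E$ is a K\"ahler manifold.
\item[$(ii)$] Let $\Theta$ be connected\footnote{This hypothesis is tacit in \cite{Mol13}. It is needed, since locally constant functions are K\"ahler.} and let $f:\E\to\R$. Then $f\circ\pi$ is K\"ahler if and only if $f(p)=E_p(X)$ for some $X\in\mathcal{A}_\E$. Hence $z\mapsto E_{\pi(\Phi(z))}(X)$ is K\"ahler for every $X\in\mathcal{A}_\E$ and every holomorphic isometry $\Phi$ of $T\E$.
\item[$(iii)$] $\Gamma(\mathcal{P}_n^\times)\cong\mathbb{Z}^{n-1}$, and $(\mathcal{P}_n^\times)^\C$ is $\PP(\C^n)^\times$ with $4$ times the Fubini--Study structure, the projection being $[v]\mapsto(|v_k|^2/\|v\|^2)_k$. The K\"ahler functions on $\PP(\C^n)^\times$, and on $\PP(\C^n)$, are the $f_A$. They form a Lie algebra isomorphic to $\mathfrak{u}(n)$.
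\item[$(iv)$] $\Gamma(\mathcal{B}(n))\cong\mathbb{Z}$, and $\mathcal{B}(n)^\C$ is $S^2-\{(\pm1,0,0)\}$ with $n$ times the round structure, the projection being $s\mapsto q=(1+s_1)/2$. One has $\K(S^2)=\mathrm{Vect}_\R\{1,s_1,s_2,s_3\}\cong\mathfrak{u}(2)$. The inclusion $\mathcal{B}(n)\subseteq\mathcal{P}_{n+1}^\times$ induces an embedding $S^2\hookrightarrow\PP(\C^{n+1})$, along which each $f\in\K(S^2)$ has exactly one K\"ahler extension $\widehat f$, and
\[
\widehat{\{f,f'\}}=\tfrac14\{\widehat f,\widehat{f'}\}_{FS}.
\]
The resulting unitary representation of $\mathfrak{su}(2)$ on $\C^{n+1}$ is irreducible.
\end{description}
\end{theorem}

The Born rule and the Stern--Gerlach probabilities follow (Corollaries \ref{born} and \ref{stern}).

In \cite{Mol13}, each part has its own method. Part $(i)$ rests on dual flatness and Dombrowski's integrability theorem, and part $(ii)$ on a computation of Hamiltonian flows. Part $(iii)$ uses the covering map of \cite{Mol12}, Nomizu's extension theorem for Killing fields \cite{Nom} and the classification of K\"ahler functions on $\PP(\C^n)$ \cite{CMP}. In part $(iv)$ the extension is found by solving a trigonometric system, and the commutators are then computed from the matrix entries. Molitor later placed these examples in a general toric theory \cite{Mol21}. In the introduction of \cite{Mol23} he outlines a conceptual proof of the extension property, based on Calabi's rigidity theorem \cite{Cal} and on the conjugacy of maximal tori. For a recent use of Calabi's theorem to extend germs of Killing fields, see \cite[\S2]{Sal}.

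We replace these tools by two observations. First, the K\"ahler functions on $T\E$ are the real functions of the form $E_\theta(X_z)$, with $X_z\in\mathcal{A}_\E\otimes\C$ holomorphic in $z\in T\E$ (\S\ref{s3}). Second, if $\Omega$ is finite and $F$ is injective, Lagrange interpolation writes \textit{every} smooth real function on $T\E$ as the expectation value of a Hermitian matrix $A(z)$. For a K\"ahler function $A(z)$ is visibly holomorphic, and \textit{a holomorphic Hermitian matrix is constant} (\S\ref{s4}). This one step classifies the K\"ahler functions, extends them and gives their brackets. Parts $(iii)$ and $(iv)$ are then read off in \S\ref{s5} and \S\ref{s6}.

Several ingredients are not ours. Part $(i)$, taken alone, already has a proof of a few lines in Hessian geometry (see \cite{Shima} and \cite[\S2.2]{Mol14}); \S\ref{s2} is that proof, and we do not claim to shorten it. Proposition \ref{holo} is the statistical form of the classical local expression of a Killing potential by means of a K\"ahler potential (compare \cite{BW}), and the link between such functions and Berezin symbols is studied in \cite{RCG}. Lemma \ref{fs} is due to Molitor \cite{Mol12} for $\mathcal{P}_n^\times$ and to S.~Li \cite{SLi} in general. The binomial amplitudes of \S\ref{s6} are the usual spin coherent states (see \cite{FS}). The closest antecedent of Proposition \ref{matrix} is a lemma of C.~Li \cite[\S2]{CLi}: if $\Psi,Y$ are holomorphic vector functions, $\Psi$ is linearly full and $\langle\Psi,Y\rangle$ is real, then $Y=A\Psi$ with $A$ Hermitian. It is proved in Calabi's manner, by analytic continuation off the diagonal followed by a choice of basis. Our $\Psi$ has exponential components, which lets us replace both steps by formula \eqref{formula}.

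\section{The tangent bundle of an exponential family}\label{s2}

Write $E_\theta$ for the expectation under $p_\theta$, and $\partial_j=\partial/\partial\theta_j$. The Fisher metric $h$ and the exponential connection $\nabla$ are defined by \cite{AN}
\[
h_{jk}=E_\theta(\partial_j\ln p_\theta\;\partial_k\ln p_\theta),\qquad
h(\nabla_{\partial_j}\partial_k,\partial_l)=E_\theta(\partial_j\partial_k\ln p_\theta\;\partial_l\ln p_\theta).
\]
A curve in $T\E$ is a vector field $V(t)$ along a curve $c(t)$, and its velocity is encoded by the pair $(v,w)=(\dot c,\nabla V/dt)$. Dombrowski's structure is
\[
g\big((v,w),(v',w')\big)=h(v,v')+h(w,w'),\qquad J(v,w)=(-w,v),\qquad \omega=g(J\cdot,\cdot).
\]

\begin{proof}[Proof of Theorem \ref{main}$(i)$]
Put $\eta_j:=E_\theta(F_j)$. Differentiating\footnote{Let $\Theta$ contain the closed cube of center $\theta^0$ and half-side $2\varepsilon$. For $|\theta-\theta^0|_\infty<\varepsilon$, the product of $e^{C+\theta\cdot F}$ with a given monomial in $F$ is dominated by a constant times the integrable function $\sum_{\sigma\in\{\pm1\}^d}e^{C+(\theta^0+2\varepsilon\sigma)\cdot F}$. So $\psi$ is smooth and we may differentiate under the integral sign.} $\int p_\theta\,dx=1$ gives $\partial_j\psi=\eta_j$. Thus $\partial_j\ln p_\theta=F_j-\eta_j$ has mean zero, and
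\begin{equation}\label{deta}
\partial_k\eta_j=E_\theta\big(F_j(F_k-\eta_k)\big)=h_{jk}.
\end{equation}
This covariance matrix is positive definite, since $1,F_1,\dots,F_d$ are independent. As $\partial_j\partial_k\ln p_\theta$ is constant on $\Omega$, we also get $\nabla_{\partial_j}\partial_k=0$.

Give the vector $\sum y_j\partial_j$ at $p_\theta$ the coordinates $z=\theta+iy\in\Theta+i\R^d$. Then $v+iw=\dot z$. So $J$ is multiplication by $i$, which is integrable, and
\[
\omega=\sum_{j,k}h_{jk}\,d\theta_j\wedge dy_k=\sum_k d\eta_k\wedge dy_k
\]
is closed.
\end{proof}

From now on $T\E=\Theta+i\R^d$, and $\theta=\mathrm{Re}\,z$. For tangent vectors $a,b\in\C^d$,
\begin{equation}\label{cov}
(g+i\omega)(a,b)=\sum_{j,k}h_{jk}\,\overline{a_j}\,b_k
=E_\theta\Big(\overline{a\cdot(F-\eta)}\;\,b\cdot(F-\eta)\Big).
\end{equation}

\begin{remark}
In \cite{Mol13}, part $(i)$ is deduced from a criterion valid for any metric $h$ and connection $\nabla$ on a manifold $M$: $TM$ is K\"ahler if and only if $\nabla$ and its $h$-dual $\nabla^*$ have neither torsion nor curvature. We shall not use it, but it follows quickly from Cartan's structure equations. In a chart $\theta$ with connection matrix $\gamma$, the components of $\alpha=d\theta+i(dy+\gamma y)$ are a basis of $(1,0)$-forms, and
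\[
d\alpha+\gamma\wedge\alpha=T+iRy,\qquad T=\gamma\wedge d\theta,\quad R=d\gamma+\gamma\wedge\gamma.
\]
The $(0,2)$-part of $d\alpha$ is thus $T+iRy$ with $d\theta$ replaced by $\overline\alpha/2$, so integrability forces $T=R=0$. Conversely, if $T=R=0$ there are charts with $\gamma=0$, and there $\alpha=dz$. In such a chart $d\omega=\sum\partial_jh_{kl}\,d\theta_j\wedge d\theta_k\wedge dy_l$ and $\partial_jh_{kl}=h(\nabla^*_{\partial_j}\partial_k,\partial_l)$, so $d\omega=0$ exactly when $\nabla^*$ is torsion-free. The curvature of $\nabla^*$ vanishes because the frame $h$-dual to $(\partial_j)$ is $\nabla^*$-parallel.
\end{remark}

\section{K\"ahler functions and holomorphic random variables}\label{s3}

\begin{proposition}\label{holo}
A smooth function $f:T\E\to\R$ is K\"ahler if and only if
\[
f(z)=E_\theta(X_z),\qquad X_z=a_0(z)+\sum_{j=1}^d a_j(z)F_j,
\]
for some holomorphic functions $a_0,\dots,a_d$. In this case $(a_1,\dots,a_d)=\grad f$, so that $X_z$ is unique.
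\end{proposition}

\begin{proof}
The field $\xi_f$ preserves $\omega$, so it preserves $g$ if and only if it preserves $J$. Since $J$ is constant, this says that the Jacobian of $\xi_f$ commutes with $J$. Thus $f$ is K\"ahler if and only if $\grad f=i\xi_f$ is a holomorphic map to $\C^d$.

By \eqref{cov}, the equation $a=\grad f$ reads $\partial f/\partial\overline z_k=\frac12\sum_jh_{jk}a_j$ for all $k$. By \eqref{deta}, this is
\begin{equation}\label{dbar}
\overline\partial f=\sum_j a_j\,\overline\partial\eta_j.
\end{equation}
For holomorphic $a_1,\dots,a_d$, equation \eqref{dbar} holds exactly when $a_0:=f-\sum_ja_j\eta_j$ is holomorphic. As $E_\theta(X_z)=a_0+\sum_ja_j\eta_j$, this proves both directions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}$(ii)$]
If a K\"ahler function depends only on $\theta$, its gradient has real components. So $a_1,\dots,a_d$, and then $a_0$, are real and holomorphic, hence constant. The converse is Proposition \ref{holo} with constant $X_z$. Finally, composition with a holomorphic isometry preserves K\"ahler functions.
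\end{proof}

\section{K\"ahler functions and Hermitian matrices}\label{s4}

In this section $\Omega=\{x_1,\dots,x_m\}$ carries the counting measure, $F:\Omega\to\R^d$ is injective and $\Theta$ is connected. Functions on $\Omega$ are regarded as vectors of $\C^m$, and are multiplied componentwise. Define holomorphic maps $\Psi:T\E\to\C^m$ and $\tau:T\E\to\PP(\C^m)$ by
\[
\Psi(z):=e^{(C+z\cdot F)/2},\qquad \tau(z):=[\Psi(z)].
\]
By \eqref{family}, every $X:\Omega\to\C$ satisfies
\begin{equation}\label{mean}
E_\theta(X)=\langle\Psi,X\Psi\rangle/\|\Psi\|^2.
\end{equation}

\begin{lemma}\label{fs}
$g+i\omega=4\,\tau^*(g_{FS}+i\omega_{FS})$.
\end{lemma}

\begin{proof}
By definition of the Fubini--Study structure, its pullback at $(a,b)$ is the Hermitian product of the components of $d\Psi(a)$ and $d\Psi(b)$ orthogonal to $\Psi$, divided by $\|\Psi\|^2$. Now $d\Psi(a)=\frac12(a\cdot F)\Psi$, whose orthogonal component is $\frac12\big(a\cdot(F-\eta)\big)\Psi$ by \eqref{mean}. Compare with \eqref{cov}.
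\end{proof}

The next proposition is the heart of the proof.

\begin{proposition}\label{matrix}
For each K\"ahler function $f=E_\theta(X_z)$ on $T\E$, there is exactly one Hermitian matrix $\Q(f)$ such that $f=f_{\Q(f)}\circ\tau$. It satisfies $\Q(f)\Psi(z)=X_z\Psi(z)$, and
\begin{equation}\label{bracket}
\Q(\{f,f'\})=-\tfrac i2\,[\Q(f),\Q(f')]\qquad\text{for all }f,f'\in\K(T\E).
\end{equation}
\end{proposition}

\begin{proof}
Choose $b\in\R^d$ such that the numbers $c_k=b\cdot F(x_k)$ are distinct, and let $L_1,\dots,L_m$ be their Lagrange polynomials. These are real, $L_k(c_l)=\delta_{kl}$, and $\sum_kL_k=1$. The operator $D=2\sum_jb_j\,\partial/\partial z_j$ satisfies $D\Psi_k=c_k\Psi_k$, so the operators $D_k:=L_k(D)$ satisfy
\[
D_k\Psi_l=\delta_{kl}\Psi_l,\qquad \sum_kD_k=\mathrm{Id}.
\]
They commute with their complex conjugates $\overline D_l$, and with multiplication by antiholomorphic functions. Put $G:=\|\Psi\|^2f$ and
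\begin{equation}\label{formula}
A_{kl}(z):=\frac{\overline D_kD_l\,G}{\overline\Psi_k\,\Psi_l}.
\end{equation}
Since $G$ is real, $A(z)$ is Hermitian. On the other hand, \eqref{mean} gives $G=\sum_k\overline\Psi_kY_k$, where $Y:=X_z\Psi$ is holomorphic. Hence $\overline D_kG=\overline\Psi_kY_k$, and
\[
A_{kl}=(D_lY_k)/\Psi_l
\]
is holomorphic. So is its conjugate $A_{lk}$, and therefore $A$ is constant. Moreover $(A\Psi)_k=\sum_lD_lY_k=Y_k$, whence $G=\langle\Psi,A\Psi\rangle$. If also $G=\langle\Psi,B\Psi\rangle$ with $B$ constant, then \eqref{formula} gives $A=B$. So $\Q(f):=A$ exists and is unique.

Now let $A'=\Q(f')$. For $a=\grad f$, Proposition \ref{holo} gives $\big(a\cdot(F-\eta)\big)\Psi=(X_z-f)\Psi=(A-f)\Psi$. Thus \eqref{cov} becomes
\begin{equation}\label{grad}
(g+i\omega)(\grad f,\grad f')=\frac{\langle(A-f)\Psi,(A'-f')\Psi\rangle}{\|\Psi\|^2}
=\frac{\langle\Psi,AA'\Psi\rangle}{\|\Psi\|^2}-ff'.
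\end{equation}
The imaginary part of the left-hand side is $\{f,f'\}$, because $\omega$ is $J$-invariant. That of the right-hand side is $f_{[A,A']/2i}\circ\tau$. This is \eqref{bracket}.
\end{proof}

\section{The family $\mathcal{P}_n^\times$ and the complex projective space}\label{s5}

We use twice the following evident fact. Multiplying $g$ and $\omega$ by a constant $c>0$ changes neither the K\"ahler functions nor the holomorphic isometries, and divides the Poisson bracket by $c$.

\begin{proof}[Proof of Theorem \ref{main}$(iii)$]
Here $C=0$, $\Theta=\R^{n-1}$, and $F_j$ is the indicator function of $x_j$ for $j<n$. So
\[
\tau(z)=[e^{z_1/2},\dots,e^{z_{n-1}/2},1].
\]
This map identifies $\C^{n-1}/\Lambda$, where $\Lambda=4\pi i\,\mathbb{Z}^{n-1}$, with $\PP(\C^n)^\times$. By Lemma \ref{fs} it is a holomorphic local isometry for $4g_{FS}$, and by \eqref{mean} the projection to $\mathcal{P}_n^\times$ is as stated.

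By Proposition \ref{matrix}, each K\"ahler function on $T\mathcal{P}_n^\times$ is some $f_A\circ\tau$. Conversely, let $A$ be Hermitian. Since $1,F_1,\dots,F_{n-1}$ span all functions on $\Omega$, Proposition \ref{holo} applies to $X_z:=(A\Psi)/\Psi$ and shows that $f_A\circ\tau=E_\theta(X_z)$ is K\"ahler. So the K\"ahler functions on $\PP(\C^n)^\times$ are the $f_A$. The same is true on $\PP(\C^n)$, because the identities $f=f_A$ and $\mathscr{L}_{\xi_{f_A}}g_{FS}=0$ extend from a dense set by continuity. In the same way \eqref{bracket} gives
\begin{equation}\label{fsbracket}
\{f_A,f_B\}_{FS}=f_{-2i[A,B]},
\end{equation}
so $f_A\mapsto-2iA$ is a Lie algebra isomorphism onto $\mathfrak{u}(n)$.

Translations by $\Lambda$ are holomorphic isometries preserving $\tau$, so they lie in $\Gamma(\mathcal{P}_n^\times)$. Conversely, the $f_A$ separate points: if $A$ is the orthogonal projector onto a line, then $f_A=1$ only at that line. Hence each $\phi\in\Gamma(\mathcal{P}_n^\times)$ satisfies $\tau\circ\phi=\tau$. The continuous map $\phi(z)-z$ then takes its values in $\Lambda$, and is constant. Thus $\Gamma(\mathcal{P}_n^\times)=\Lambda$.
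\end{proof}

The formula for the projection makes sense on all of $\PP(\C^n)$; we still denote it by $\pi$.

\begin{corollary}\label{born}
The K\"ahler functions on $\PP(\C^n)$ are the functions $[v]\mapsto E_{\pi([Uv])}(X)$, with $U\in U(n)$ and $X:\Omega\to\R$. In every such decomposition of $f_A$, the image of $X$ is the spectrum of $A$, and $X=\lambda$ has probability $\|P_\lambda v\|^2/\|v\|^2$, where $P_\lambda$ is the orthogonal projector onto $\ker(A-\lambda)$.
\end{corollary}

\begin{proof}
The function in question is $f_A$ with $A=U^*\mathrm{diag}(X)U$. Every Hermitian matrix has this form, and $f_A$ determines $A$.
\end{proof}

\begin{remark}
By \eqref{grad} and density, $\frac14\|\grad f_A\|^2=\|(A-f_A)v\|^2/\|v\|^2$ for the metric $g_{FS}$. The right-hand side is the variance of $X$, so this is the Cram\'er--Rao equality of \cite[\S8]{Mol13}. It shows that the critical points of $f_A$ with value $\lambda$ form the set $M_\lambda=\PP(\ker(A-\lambda))$. The geodesic distance is given by $\cos d([v],[w])=|\langle v,w\rangle|/(\|v\|\|w\|)$, so by the Cauchy--Schwarz inequality the probability above is $\cos^2d([v],M_\lambda)$.
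\end{remark}

\section{The binomial family and the spin representations}\label{s6}

For $\mathcal{B}(n)$ we have $\Omega=\{0,\dots,n\}$, $C(k)=\ln\binom nk$, $F(k)=k$ and $q=e^\theta/(1+e^\theta)$, with $\theta\in\R$. Putting $t:=e^{z/2}$, we get
\[
\Psi_k=\binom nk^{1/2}t^k,\qquad q=\frac{|t|^2}{1+|t|^2},\qquad \eta=nq,\qquad h=nq(1-q).
\]
We identify $\PP(\C^2)$ with the unit sphere $S^2$ by stereographic projection, the point $[t,1]$ corresponding to
\begin{equation}\label{stereo}
s_1=2q-1,\qquad \tfrac12(s_2+is_3)=t(1-q),\qquad \tfrac12(s_2-is_3)=q/t.
\end{equation}
The round metric is $4|dt|^2/(1+|t|^2)^2=4g_{FS}$, and we orient $S^2$ so that $t$ is holomorphic. The functions $s_1,s_2,s_3$ are the $f_A$ for a basis of traceless Hermitian $2\times2$ matrices.

\begin{proof}[Proof of Theorem \ref{main}$(iv)$]
The Fisher metric of $\mathcal{P}_2^\times$ is $q(1-q)$. So $T\mathcal{B}(n)$ is $T\mathcal{P}_2^\times$ with $g$ and $\omega$ multiplied by $n$. Part $(iii)$ therefore gives $\Gamma(\mathcal{B}(n))=4\pi i\,\mathbb{Z}$, together with the stated descriptions of $\mathcal{B}(n)^\C$, of its projection and of $\K(S^2)$. It also identifies $\K(S^2)$ with $\K(T\mathcal{B}(n))$, and $\mathrm{Vect}_\R\{s_1,s_2,s_3\}$ with $\mathfrak{su}(2)$.

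In natural parameters, the inclusion $\mathcal{B}(n)\subseteq\mathcal{P}_{n+1}^\times$ is the affine map $\theta\mapsto\big(\ln\binom nk+(k-n)\theta\big)_{k<n}$. Its tangent map is given by the same formula in $z$, so it induces $[t,1]\mapsto[\Psi]$ on the K\"ahlerifications. This extends to the Veronese map
\[
\nu:S^2\to\PP(\C^{n+1}),\qquad [a,b]\mapsto\Big[\tbinom nk^{1/2}a^kb^{n-k}\Big]_{0\leq k\leq n}.
\]
It is an embedding, since the first two coordinates recover $a/b$ where $b\neq0$, and the last two recover $b/a$ where $a\neq0$.

By $(iii)$, a K\"ahler extension of $f\in\K(S^2)$ is a function $f_A$ with $f_A\circ\nu=f$. By Proposition \ref{matrix} and density there is exactly one, namely $\widehat f=f_{\Q(f)}$. The bracket relation follows by comparing \eqref{bracket} with \eqref{fsbracket}. By \eqref{bracket} again, $f\mapsto-\frac i2\Q(f)$ is a Lie algebra homomorphism into $\mathfrak{u}(n+1)$.

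It remains to prove irreducibility. Let $f=u_0+u\cdot s$ and $c=u_2-iu_3$. Since $q=E_\theta(k/n)$, we obtain $X_z$ by writing $k/n$ for $q$ in \eqref{stereo}:
\[
X_z(k)=u_0+u_1\Big(\frac{2k}n-1\Big)+c\,\frac{(n-k)t}{n}+\overline c\,\frac{k}{nt}.
\]
Now $(n-k)t\,\Psi_k=\sqrt{(n-k)(k+1)}\,\Psi_{k+1}$ and $k\Psi_k/t=\sqrt{k(n-k+1)}\,\Psi_{k-1}$, with $\Psi_{-1}=\Psi_{n+1}=0$. The functions $\Psi_0,\dots,\Psi_n$ are linearly independent, so $\Q(f)\Psi=X_z\Psi$ shows that $\Q(f)$ is tridiagonal, with
\[
\Q(f)_{kk}=u_0+u_1\Big(\frac{2k}n-1\Big),\qquad \Q(f)_{k,k+1}=\frac cn\sqrt{(n-k)(k+1)}.
\]
In particular $\Q(s_1)$ is diagonal with distinct entries, so an invariant subspace is spanned by standard basis vectors. The entries of $\Q(s_2)$ next to the diagonal are all nonzero, so if the subspace contains one basis vector, it contains them all.
\end{proof}

We extend the projection $\pi$ to the whole sphere by allowing $q=0$ and $q=1$.

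\begin{corollary}\label{stern}
The K\"ahler functions on $S^2$ are the functions $s\mapsto E_{\pi(Rs)}(X)$, with $R\in SO(3)$ and $X\in\mathcal{A}_{\mathcal{B}(n)}$. In every such decomposition of $f=u_0+u\cdot s$, the values of $X$ are $\lambda_k=u_0+\|u\|(2k/n-1)$, $0\leq k\leq n$. If $u\neq0$ and $\vartheta$ is the angle between $u$ and $s$, then $X=\lambda_k$ has probability
\[
\binom nk\cos^{2k}(\vartheta/2)\,\sin^{2(n-k)}(\vartheta/2).
\]
\end{corollary}

\begin{proof}
We argue as in \cite[\S9]{Mol13}. Let $X(k)=\alpha+\beta k$ and let $r$, an arbitrary unit vector, be the first row of $R$. Then $E_{\pi(Rs)}(X)=\alpha+\frac{n\beta}2(1+r\cdot s)$. This equals $f$ exactly when $\frac{n\beta}2r=u$ and $\alpha=u_0-\frac{n\beta}2$. If $u=0$, this means $X=u_0$. Otherwise $(\beta,r)=\pm(2\|u\|/n,\,u/\|u\|)$. With the sign $+$ we have $X(k)=\lambda_k$, and $\pi(Rs)$ has parameter $q=\cos^2(\vartheta/2)$. The sign $-$ replaces $k$ by $n-k$ and $q$ by $1-q$, which leaves the law of $X$ unchanged.
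\end{proof}

For $u_0=0$ and $\|u\|=j=n/2$, the values are $-j,-j+1,\dots,j$, and one obtains the Stern--Gerlach probabilities for a particle of spin $j$ prepared with maximal spin along $s$.

\end{document}
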